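\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\qtr}{qtr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ok}{\Bbbk}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\pivot}{{\boldsymbol{g}}}
\newcommand{\coint}{{\boldsymbol{c}}}
\newcommand{\rint}{{\boldsymbol{\mu}}}
\newcommand{\lint}{{\boldsymbol{\mu}}^l}
\newcommand{\rintg}{\rint_{\pivot}}
\newcommand{\lintg}{\rint^l_{\pivot^{-1}}}
\newcommand{\mt}{\mathsf{t}}
\newcommand{\act}{\triangleright}
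\newcommand{\av}[1]{\overline{#1}}
\newcommand{\Hpmod}{H\text{\rm-pmod}}
\newcommand{\cop}{\mathrm{cop}}

\begin{document}

\title{Modified trace of an average is the quantum trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite-dimensional unimodular pivotal Hopf algebra over a field,
Beliakova, Blanchet and Gainutdinov identified the modified traces on
projective modules with the symmetrised integrals. We give a short proof of
their theorem, including non-degeneracy and the comparison of left and right
traces. Every endomorphism of a projective module is the average of a linear
map with respect to the cointegral, and we show that its modified trace is the
quantum trace of that linear map. From the theory of integrals we use only
existence and uniqueness. The symmetry and non-degeneracy of the symmetrised
integral are obtained as consequences.
\end{abstract}

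\maketitle

\section{Introduction}

This paper gives a short proof of the correspondence between \emph{integrals}
and \emph{modified traces} discovered by Beliakova, Blanchet and
Gainutdinov~\cite{BBG}. The correspondence makes modified traces computable,
and it is an ingredient of the non-semisimple TQFTs of~\cite{DGP}. Our proof
rests on one observation. An endomorphism of a projective module is always the
average of a linear map, and the quantum trace of this linear map depends only
on the endomorphism. The resulting number is the modified trace, which
inherits its properties from the trace of a matrix.

We begin with the two notions to be compared, in the conventions of~\cite{BBG}.

\subsection*{Integral}
Throughout, $H$ is a finite-dimensional Hopf algebra over an arbitrary
field~$\ok$, with unit $\one$, counit $\epsilon$, antipode $S$ and coproduct
$\Delta(h)=h'\otimes h''$. A \emph{right integral} $\rint\in H^*$ and a
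\emph{left integral} $\lint\in H^*$ are solutions of
\begin{equation}\label{eq:int}
\rint(h')\,h''=\rint(h)\one ,\qquad h'\,\lint(h'')=\lint(h)\one
\qquad (h\in H).
\end{equation}
A \emph{cointegral} is an element $\coint\in H$ with
$h\coint=\epsilon(h)\coint$ for all $h\in H$. By the theorem of Larson and
Sweedler~\cite{LS}, the right integrals, the left integrals and the
cointegrals each form a one-dimensional space. This is the only result that
our proof quotes. We fix a cointegral $\coint\neq0$, and call $H$
\emph{unimodular} if also $\coint h=\epsilon(h)\coint$ for all $h\in H$.

We assume that $H$ is \emph{pivotal}, i.e.\ equipped with a group-like element
$\pivot$ such that $S^2(h)=\pivot h\pivot^{-1}$. In particular, $S$ is
bijective. The \emph{symmetrised} right and left integrals are the forms
\[
\rintg(h):=\rint(\pivot h),\qquad \lintg(h):=\lint(\pivot^{-1}h),
\]
and $(H,\pivot)$ is \emph{unibalanced} if the symmetrised right integrals are
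also symmetrised left integrals.

\subsection*{Modified trace}
All modules are finite-dimensional left $H$-modules, and $\Hpmod$ is the
category of projective ones. An element of $H$ and the operator by which it
acts are denoted by the same letter. For modules $M$ and $V$, the right and
left \emph{partial traces} are the linear maps from $\End_\ok(M\otimes V)$ and
$\End_\ok(V\otimes M)$ to $\End_\ok(M)$ given by
\begin{equation}\label{eq:ptr}
\tr^r_V(v\otimes w):=\tr(\pivot w)\,v,\qquad
\tr^l_V(w\otimes v):=\tr(\pivot^{-1}w)\,v,
\end{equation}
where $v\in\End_\ok(M)$, $w\in\End_\ok(V)$, and $\tr$ is the ordinary trace.
On $H$-linear maps these are the partial traces of the pivotal category of
$H$-modules, whose duality morphisms are written out in~\cite[Sec.\,4]{BBG}.

Following \cite{GKP1,GPV}, a \emph{right modified trace} on $\Hpmod$ is a
family of linear forms $\mt_P\colon\End_H(P)\to\ok$, for $P\in\Hpmod$, with
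two properties.
\begin{description}
\item[\sc Cyclicity] $\mt_P(ba)=\mt_{P'}(ab)$ for all morphisms
$a\colon P\to P'$ and $b\colon P'\to P$ in $\Hpmod$.
\item[\sc Right partial trace property]
$\mt_{P\otimes V}(f)=\mt_P\bigl(\tr^r_V(f)\bigr)$ for all $P\in\Hpmod$, all
modules $V$ and all $f\in\End_H(P\otimes V)$.
\end{description}
For a \emph{left modified trace}, one replaces $P\otimes V$ and $\tr^r_V$ by
$V\otimes P$ and $\tr^l_V$. In both cases $\mt$ is \emph{non-degenerate} if
the pairing
\begin{equation}\label{eq:pairing}
\Hom_H(M,P)\times\Hom_H(P,M)\to\ok,\qquad (a,b)\mapsto\mt_P(ab),
\end{equation}
is non-degenerate for every projective $P$ and every module $M$.

\subsection*{Main results}
The statement to be proved is \cite[Thm.\,1]{BBG}.

\begin{Thm}\label{thm:main}
Suppose that $(H,\pivot)$ is unimodular. Then the formula
\begin{equation}\label{eq:main}
\mt_H(f)=\rintg\bigl(f(\one)\bigr),\qquad f\in\End_H(H),
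\end{equation}
defines an isomorphism between the space of right modified traces on $\Hpmod$
and the one-dimensional space of symmetrised right integrals. Likewise,
$\mt_H(f)=\lintg\bigl(f(\one)\bigr)$ identifies left modified traces with
symmetrised left integrals. All non-zero right or left modified traces are
non-degenerate. A non-zero right modified trace is also a left one if and only
if $(H,\pivot)$ is unibalanced.
\end{Thm}

The proof describes the trace on all projective modules at once. Define the
\emph{average} of a linear map $u$ between two modules by
$\av u:=\coint'\,u\,S(\coint'')$.

\begin{proposition}\label{prop:formula}
In the setting of Theorem~\ref{thm:main}, every $H$-linear endomorphism of a
projective module $P$ is the average of some $u\in\End_\ok(P)$, and the right
modified trace corresponding to $\rintg$ is given by
\begin{equation}\label{eq:formula}
\mt_P(\av u)=\rint\bigl(S(\coint)\bigr)\,\tr(\pivot u).
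\end{equation}
\end{proposition}

The proof in \cite{BBG} starts from the integral. It uses theorems
from~\cite{Ra} to see that $\rintg$ is symmetric and non-degenerate, and
extends this form to $\Hpmod$ through Hochschild homology. A Reduction Lemma
then brings the partial trace property down to $H\otimes H$, where it is
checked from an explicit description of $\End_H(H\otimes H)$. Later work falls
into three groups:
\begin{itemize}
\item the same scheme is carried over to Hopf group-coalgebras, non-unimodular
Hopf algebras and quasi-Hopf algebras in \cite{Ha,FG,BGR,SS1};
\item modified traces are derived from the module structure of the Nakayama
functor in \cite{SS2,SW}, and the correspondence with integrals is recovered
in this way in \cite[Sec.\,7]{SS2};
\item existence, uniqueness and non-degeneracy are proved categorically
in~\cite{GKP2}, starting from the projective cover of the unit object.
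\end{itemize}
We take \eqref{eq:formula}, without its scalar factor, as the definition. Then
no extension or reduction step is needed, and neither $\End_H(H\otimes H)$ nor
the Nakayama functor appears. The integral enters only afterwards, as the
quantum trace of a map of rank one.

The closest earlier work is that of Geer, Kujawa and Patureau-Mirand
\cite[Sec.\,4]{GKP2}. Our definition can be viewed as a Hopf-algebraic form of
theirs, and our Step~2 is their uniqueness argument with the regular module in
place of the projective cover. Averaging is classical: it underlies Higman's
projectivity criterion~\cite{Hi} and Maschke's theorem for Hopf
algebras~\cite{LS}. Its relation to traces is familiar for group algebras and
symmetric algebras, see~\cite{Br}, where a symmetrising form is given in
advance. To our knowledge, it has not been used before to prove
Theorem~\ref{thm:main}.

Section~\ref{sec:Hopf} recalls, with proofs, the elementary properties of the
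quantum trace. Section~\ref{sec:traces} constructs the trace on projective
modules, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and
Proposition~\ref{prop:formula}. Section~\ref{sec:appl} draws some
consequences.

\section{Pivotal Hopf algebras}\label{sec:Hopf}

The two lemmas of this section are standard and do not involve integrals.

\subsection*{Modules of linear maps}
For modules $M$ and $N$, the space $\Hom_\ok(M,N)$ is a module, isomorphic to
$N\otimes M^*$, under the action
\[
h\act u:=h'\,u\,S(h'').
\]
An element $q$ of a module $Q$ is \emph{invariant} if $hq=\epsilon(h)q$ for
all $h\in H$. We write $Q^H$ for the space of invariants.

\begin{lemma}\label{lem:hom}
We have $\Hom_\ok(M,N)^H=\Hom_H(M,N)$. If $P$ is projective, then so are
$P\otimes V$ and $\Hom_\ok(V,P)$, for any module $V$.
\end{lemma}

\begin{proof}
If $u$ is $H$-linear, then $h\act u=u\,h'S(h'')=\epsilon(h)u$. If $u$ is
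invariant, then $hu=(h'\act u)\,h''=uh$. The functor
$\Hom_H(P\otimes V,-)\cong\Hom_H(P,\Hom_\ok(V,-))$ is exact, so $P\otimes V$
is projective. Hence so is $\Hom_\ok(V,P)\cong P\otimes V^*$.
\end{proof}

\subsection*{Quantum trace}
The \emph{quantum trace} of a linear endomorphism $u$ of a module is
$\qtr(u):=\tr(\pivot u)$. We stress that $u$ need not be $H$-linear.

\begin{lemma}\label{lem:qtr}
For $h\in H$ and modules $M$, $N$, $V$, we have
\begin{enumerate}
\item[$(a)$] $\qtr(bu)=\qtr(ub)$ for $u\in\Hom_\ok(M,N)$ and
$b\in\Hom_H(N,M)$;
\item[$(b)$] $\qtr\bigl(\tr^r_V(u)\bigr)=\qtr(u)$ for
$u\in\End_\ok(M\otimes V)$;
\item[$(c)$] $\qtr(h\act u)=\epsilon(h)\qtr(u)$ for $u\in\End_\ok(M)$;
\item[$(d)$] $\tr^r_V(h\act u)=h\act\tr^r_V(u)$ for
$u\in\End_\ok(M\otimes V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part $(a)$ holds because $b$ commutes with $\pivot$, and part $(b)$ because
$\pivot$ is group-like. For $(c)$, note that
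$\qtr(h\act u)=\tr\bigl(S(h'')\pivot h'u\bigr)$ and
\[
S(h'')\,\pivot\,h'=S(h'')S^2(h')\,\pivot=S\bigl(S(h')h''\bigr)\,\pivot
=\epsilon(h)\,\pivot .
\]
For $(d)$ we may take $u=v\otimes w$. Then
$h\act u=h'vS(h''')\otimes(h''\act w)$, whose partial trace is
$\qtr(w)\,h\act v$ by $(c)$.
\end{proof}

\section{Traces on projective modules}\label{sec:traces}

From now on $H$ is unimodular.

\subsection*{Averaging}
The average $\av u=\coint\act u$ of a linear map is invariant, hence
$H$-linear by Lemma~\ref{lem:hom}. Averaging commutes with composition with
$H$-linear maps $a$, $b$ and with partial traces:
\begin{equation}\label{eq:rules}
\av{au}=a\,\av u,\qquad \av{ub}=\av u\,b,\qquad
\av{\tr^r_V(u)}=\tr^r_V(\av u).
\end{equation}
The first two rules are immediate from the definition, and the third is
Lemma~\ref{lem:qtr}$(d)$.

The next lemma is the only place where unimodularity is used. For a group
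algebra it is the vanishing of Tate cohomology of projective modules in
degrees $0$ and $-1$. Put $H^+:=\Ker\epsilon$.

\begin{lemma}\label{lem:norm}
For a projective module $Q$, the action of $\coint$ induces an isomorphism
\[
Q/H^+Q\xrightarrow{\;\sim\;}Q^H .
\]
\end{lemma}

\begin{proof}
The map is well defined for any module, since $\coint H^+=0$ and
$h\coint=\epsilon(h)\coint$, and it respects direct sums. For $Q=H$ it sends
the class of $\one$, which spans $H/H^+$, to the non-zero element $\coint$,
which spans $H^H$. It is therefore bijective for free modules and for their
direct summands.
\end{proof}

\begin{proposition}\label{prop:tau}
Let $P$ be projective. Every $H$-linear map $M\to P$ is the average of a
linear map, and there is a unique linear form $\tau_P$ on $\End_H(P)$ such
that
\begin{equation}\label{eq:tau}
\tau_P(\av u)=\qtr(u)\qquad\text{for all }u\in\End_\ok(P).
\end{equation}
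\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hom}, the module $Q=\Hom_\ok(M,P)$ is projective and
$Q^H=\Hom_H(M,P)$. So the first claim is the surjectivity in
Lemma~\ref{lem:norm}. Now take $M=P$. If $\av u=0$, then $u\in H^+\act Q$ by
the injectivity in Lemma~\ref{lem:norm}, and $\qtr(u)=0$ by
Lemma~\ref{lem:qtr}$(c)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We study the family $\tau=(\tau_P)_{P\in\Hpmod}$, using the rules
\eqref{eq:rules} and the definition \eqref{eq:tau} throughout.

\medskip
\noindent\textbf{Step 1: $\tau$ is a right modified trace.}
Let $a\colon P\to P'$ and $b\colon P'\to P$ be morphisms in $\Hpmod$, and
write $a=\av u$ by Proposition~\ref{prop:tau}. Lemma~\ref{lem:qtr}$(a)$ gives
\[
\tau_P(ba)=\tau_P(\av{bu})=\qtr(bu)=\qtr(ub)=\tau_{P'}(\av{ub})
=\tau_{P'}(ab).
\]
Similarly, write $f\in\End_H(P\otimes V)$ as $f=\av u$. Then
Lemma~\ref{lem:qtr}$(b)$ gives
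\[
\tau_P\bigl(\tr^r_V(f)\bigr)=\tau_P\bigl(\av{\tr^r_V(u)}\bigr)
=\qtr\bigl(\tr^r_V(u)\bigr)=\qtr(u)=\tau_{P\otimes V}(f).
\]

\medskip
\noindent\textbf{Step 2: Every right modified trace is a multiple of $\tau$.}
Let $\mt$ be a right modified trace, $P$ a projective module and
$u\in\End_\ok(P)$. Consider the $H$-linear map
$\pi:=\epsilon\otimes\id\colon H\otimes P\to P$ and the linear maps
\[
j\colon P\to H\otimes P,\quad p\mapsto\one\otimes u(p),\qquad\quad
e\colon H\to H,\quad h\mapsto\epsilon(h)\one .
\]
We have $\pi j=u$ and $j\pi=e\otimes u$. By cyclicity and the partial trace
property,
\[
\mt_P(\av u)=\mt_P(\pi\,\av j)=\mt_{H\otimes P}(\av j\,\pi)
=\mt_H\bigl(\av{\tr^r_P(e\otimes u)}\bigr)=\mt_H(\av e)\,\qtr(u).
\]
Thus $\mt=\mt_H(\av e)\,\tau$. Since
$\tau_H(\av e)=\qtr(e)=\epsilon(\pivot)=1$, the right modified traces form a
one-dimensional space, and each of them is determined by its component
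$\mt_H$.

\medskip
\noindent\textbf{Step 3: $\tau_H$ is a symmetrised integral.}
Let $\rint$ be a right integral and put $\kappa:=\rint(S(\coint))$. Equation
\eqref{eq:int} for $h=S(\coint)$ reads
$\rint(S(\coint''))\,S(\coint')=\kappa\one$. Applying $S^{-1}$, we get
$\rint(S(\coint''))\,\coint'=\kappa\one$. Given $f\in\End_H(H)$, define
$u\in\End_\ok(H)$ by $u(h):=\rint(h)f(\one)$. Then
\[
\av u(\one)=\rint\bigl(S(\coint'')\bigr)\,\coint'f(\one)=\kappa f(\one),
\]
and so $\av u=\kappa f$, as both maps are $H$-linear. The map $\pivot u$ is
$h\mapsto\rint(h)\,\pivot f(\one)$, so its trace is $\rint(\pivot f(\one))$.
Therefore
\[
\kappa\,\tau_H(f)=\qtr(u)=\rintg\bigl(f(\one)\bigr).
\]
This says that $\mt=\kappa\tau$ satisfies \eqref{eq:main}. Every element of
$H$ has the form $f(\one)$, so $\rint\neq0$ forces $\kappa\neq0$. Together
with Step~2, this shows that \eqref{eq:main} is an isomorphism between the two
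spaces. Proposition~\ref{prop:formula} is proved as well.

\medskip
\noindent\textbf{Step 4: Non-degeneracy.}
Let $P$ be projective, let $M$ be any module, and let $a\colon M\to P$ and
$b\colon P\to M$ be $H$-linear. For linear maps $u\colon P\to M$ and
$v\colon M\to P$ we have
\[
\tau_P(a\,\av u)=\tr(\pivot a\,u),\qquad
\tau_P(\av v\,b)=\tr(\pivot v\,b)=\tr(b\pivot\,v).
\]
The ordinary trace pairing between $\Hom_\ok(M,P)$ and $\Hom_\ok(P,M)$ is
non-degenerate, and $\pivot$ is invertible. Hence, if $a\ne0$, the first
expression is non-zero for some $u$, and if $b\ne0$, the second is non-zero
for some $v$. So the pairing \eqref{eq:pairing} for $\tau$ is non-degenerate
in both arguments.

\medskip
\noindent\textbf{Step 5: Left and unibalanced cases.}
Let $H^{\cop}$ be $H$ with the opposite coproduct. It is unimodular, with
antipode $S^{-1}$ and pivot $\pivot^{-1}$, and its symmetrised right integrals
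are the forms $\lintg$. It has the same modules as $H$. The flip identifies
the tensor product $P\otimes V$ for $H^{\cop}$ with $V\otimes P$ for $H$, and
by \eqref{eq:ptr} it turns the right partial trace for $H^{\cop}$ into the
left one for $H$. A cyclic family is invariant under isomorphisms, so the
right modified traces for $H^{\cop}$ are exactly the left modified traces for
$H$. Steps 1--4 for $H^{\cop}$ now give all the statements on left traces.

Finally, let $\mt$ be the right modified trace corresponding to $\rintg\ne0$.
If $\mt$ is also left, then $\rintg$ is a symmetrised left integral by the
left case. Conversely, if $\rintg$ is a symmetrised left integral, there is a
left modified trace $\mt'$ with $\mt'_H=\mt_H$. A projective module $P$ is a
summand of a free one, so $\id_P=\sum_i a_ib_i$ for some $H$-linear maps
$a_i\colon H\to P$ and $b_i\colon P\to H$. By cyclicity,
\[
\mt_P(f)=\sum_i\mt_H(b_ifa_i)=\sum_i\mt'_H(b_ifa_i)=\mt'_P(f)
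\]
for all $f\in\End_H(P)$. Hence $\mt=\mt'$ is also left. \qed

\section{Applications}\label{sec:appl}

The following known fact is an input of the proof in~\cite{BBG}, where it is
derived from \cite[Ch.\,10]{Ra}. Here it is a consequence.

\begin{corollary}
On a unimodular pivotal Hopf algebra, the non-zero symmetrised right and left
integrals are symmetric and non-degenerate linear forms.
\end{corollary}

\begin{proof}
The $H$-linear endomorphisms of $H$ are the right multiplications $r_x$, and
\eqref{eq:main} gives $\mt_H(r_yr_x)=\rintg(xy)$. Apply cyclicity and
non-degeneracy with $P=P'=M=H$. The left case is the same.
\end{proof}

We also obtain the comparison with the right categorical trace, which is the
restriction of $\qtr$ to $H$-linear maps, cf.\ \cite[Prop.\,1.2]{BBG}.

\begin{corollary}
For $P$ projective and $f\in\End_H(P)$, we have
$\qtr(f)=\epsilon(\coint)\,\tau_P(f)$.
\end{corollary}

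\begin{proof}
Write $f=\av u$ and apply Lemma~\ref{lem:qtr}$(c)$ with $h=\coint$.
\end{proof}

By Maschke's theorem~\cite{LS}, $\epsilon(\coint)\neq0$ if and only if $H$ is
semisimple. So $\tau$ is the categorical trace divided by $\epsilon(\coint)$
in the semisimple case, and \eqref{eq:tau} gives a meaning to this quotient
when both terms vanish.

\medskip
\noindent{\bf Example.}
Let $H=\ok[G]$ for a finite group $G$, with $\pivot=\one$ and
$\coint=\sum_{\gamma\in G}\gamma$, and let $\rint(h)$ be the coefficient of
$\one$ in $h$. Then $\rint(S(\coint))=1$, and in any characteristic the
corresponding modified trace on a projective module $P$ is
\[
\mt_P\Bigl(\sum_{\gamma\in G}\gamma\,u\,\gamma^{-1}\Bigr)=\tr(u),
\qquad u\in\End_\ok(P).
\]

\end{document}
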